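# An optimal Kolmogorov bound for deterministic equivalents of non-Gaussian correlated MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a deterministic matrix plus a sum of $K$ independent Kronecker-correlated random matrices, all with dimensions of order $N$. If $K$ is fixed and the entries have bounded fourth moments, the empirical spectral distribution is within $O(N^{-1}\log N)$ of its deterministic equivalent in Kolmogorov distance, with high probability. The bound is non-asymptotic and places no condition on the mean or the correlation matrices. For the non-Gaussian MIMO multiple access channel of Wen, Pan, Wong, Guo and Chen, we also prove almost sure convergence in Kolmogorov distance under finite variance alone. Under their trace normalization, almost sure convergence of the mutual information follows.

## 1. The problem and previous results

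Wen, Pan, Wong, Guo and Chen [1] study

$$B_N=\mathsf S+\sum_{k=1}^K H_kH_k^*,\qquad H_k=n_k^{-1/2}\,\mathsf R_k^{1/2}X_k\mathsf T_k^{1/2}+\bar H_k. \tag{1}$$

The matrices $\mathsf S,\mathsf R_k,\mathsf T_k\ge0$ and $\bar H=[\bar H_1\cdots\bar H_K]$ are deterministic. The $N\times n_k$ matrices $X_k$ have independent entries of mean zero and variance one. The deterministic equivalent is defined by the unique solution in Stieltjes transforms [1, Theorem 1] of

$$\begin{aligned}
e_k&=N^{-1}\operatorname{Tr}\mathsf R_k\Psi,& \tilde e_k&=n_k^{-1}\operatorname{Tr}\mathsf T_k\tilde\Psi_{kk},\\
\Psi&=(\Lambda+\bar H\tilde\Lambda^{-1}\bar H^*)^{-1},& \tilde\Psi&=-z^{-1}(\tilde\Lambda+\bar H^*\Lambda^{-1}\bar H)^{-1},\\
\Lambda&=\mathsf S-z\Big(I+\sum_k\tilde e_k\mathsf R_k\Big),&\tilde\Lambda&=\operatorname{diag}_k\Big(I+\tfrac N{n_k}e_k\mathsf T_k\Big).
\end{aligned}\tag{2}$$

Here $\tilde\Psi_{kk}$ is the $k$th diagonal block. Their main theorem states that

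$$N^{-1}\operatorname{Tr}(B_N-z)^{-1}-N^{-1}\operatorname{Tr}\Psi(z)\to0\quad\text{almost surely}$$

for each fixed $z\notin[0,\infty)$. It gives no rate. It assumes fixed $K$, $n_k\asymp N$, i.i.d. entries and a trace normalization. It also requires that $K=1$, or $\bar H=0$, or that all $\mathsf R_k$ be diagonal. Their theorem on almost sure convergence of the mutual information needs, in addition, a fourth moment and further spectral conditions.

The strongest related results that I know are the following.

**Channel models, away from the spectrum.**

- Zhang, Wen, Jin, Gao and Wong [2] removed the diagonality restriction and allowed distributed antenna sets. With bounded operator norms and six moments, they obtained an error $O(N^{-1/2})$ for the expected Stieltjes transform at fixed $z<0$ and for the ergodic mutual information per antenna. For Gaussian entries their error is $O(N^{-2})$. They remark that finite variance suffices for convergence.
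- Deitmar [3] obtained $O(N^{-1/2+\epsilon})$ at a fixed distance from the real axis, with six moments and bounded norms, for a different centered model in which one matrix $X$ occurs in several terms. Zhuang et al. [4] treat centered Gaussian channels with general covariance.
- Li, Liu and Pan [5] proved a central limit theorem for analytic linear statistics under four moments, for real entries, $K=1$, zero mean and bounded norms.

**Eigenvalue counting.**

- In the uncorrelated centered case, Götze and Tikhomirov [6] proved a Kolmogorov bound $O(N^{-1}\log^{4+4/\varkappa}N)$ with high probability, for entries with tails $O(\exp(-t^\varkappa))$.
- For Wigner matrices, see [7] for a local law under four moments and [8] for optimal rigidity with light tails.
- Local laws for correlated covariance matrices [9, 10] lose a factor $N^\epsilon$ and assume boundedness and regularity conditions. Cipolloni, Erdős and Henheik [11] prove local laws for Wigner matrices with very general additive deformations.

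## 2. Results

Write $\Re W=(W+W^*)/2$ and $\Im W=(W-W^*)/(2i)$. Call $W$ *accretive* if $\Re W$ is positive definite. We use the bilinear pairing $\langle P,G\rangle=\operatorname{Tr}PG$.

We work with the $d\times d$ Hermitian matrix

$$\mathcal H=A+\sum_{k=1}^K\big(U_kX_kV_k^*+V_kX_k^*U_k^*\big). \tag{3}$$

Here $A=A^*$, $U_k$ and $V_k$ are **arbitrary** deterministic matrices of compatible sizes. The matrix $X_k$ has $n_k$ columns, and $n=\sum_kn_k$. All entries $x$ of all the $X_k$ are independent, with $\mathbb Ex=0$ and $\mathbb E|x|^2=1$. They may be real or complex and need not be identically distributed. Put

$$R_k=U_kU_k^*,\qquad T_k=V_kV_k^*,\qquad \mathcal SM=\sum_k\big(\langle T_k,M\rangle R_k+\langle R_k,M\rangle T_k\big).$$

For accretive $Q$, the Dyson equation

$$M^{-1}=Q+\mathcal SM \tag{4}$$

has exactly one accretive solution $M=M_{\mathcal S}(Q)$ [12].

Let $\mathcal N(E)$ be the number of eigenvalues of $\mathcal H$ in $(-\infty,E]$. Its deterministic equivalent $\bar{\mathcal N}$ is the distribution function of the measure of mass $d$ given by

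$$\int\frac{d\bar{\mathcal N}(\lambda)}{\lambda-z}=i\operatorname{Tr}M_{\mathcal S}\big(i(A-z)\big),\qquad \Im z>0.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. If every entry satisfies $\mathbb E|x|^4\le\kappa$, then for all $t\ge0$,*

$$\mathbb P\Big(\sup_E|\mathcal N(E)-\bar{\mathcal N}(E)|>CK\big[K\kappa\log(2+n/\kappa)+\log d+t\big]\Big)\le e^{-t}.$$

For the channel (1), let $F_N$ be the empirical spectral distribution function of $B_N$. Let $\bar F_N$ be the distribution function with Stieltjes transform $N^{-1}\operatorname{Tr}\Psi$. Set

$$\varepsilon_N=\sup_x|F_N(x)-\bar F_N(x)|,\qquad \mathcal E_N(\sigma)=\int\log(1+x/\sigma^2)\,d(F_N-\bar F_N)(x).$$

When $\mathsf S=0$, $\mathcal E_N(\sigma)$ is the mutual information per antenna minus its deterministic equivalent in [1].

**Theorem 2.** *Let $\mathsf S,\mathsf R_k,\mathsf T_k\ge0$ and $\bar H$ be arbitrary.*

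**(a)** *If the fourth moments are at most $\kappa$, then $N\varepsilon_N$ satisfies the bound of Theorem 1, with $d=2N+n$.*

*For (b) and (c), let $K$ be fixed and $n_k\asymp N$. Let the entries of each $X_k$ be i.i.d., with a law that does not depend on $N$.*

**(b)** *Almost surely $\varepsilon_N\to0$. If the entries have a finite moment of order $s\in(2,4]$, then almost surely $\varepsilon_N=O(N^{1-s/2}\log N)$.*

**(c)** *Suppose that $\mathsf S,\mathsf R_k,\mathsf T_k,\bar H\bar H^*$ have traces $O(N)$. Then, with finite variance only, almost surely $\mathcal E_N(\sigma)\to0$ for every $\sigma>0$. Moreover, almost surely, for all large $N$ and all $\sigma>0$,*

$$|\mathcal E_N(\sigma)|\le\varepsilon_N\log(1+N^8/\sigma^2).$$

Integration by parts gives, simultaneously for all $z\notin[0,\infty)$,

$$\big|N^{-1}\operatorname{Tr}(B_N-z)^{-1}-N^{-1}\operatorname{Tr}\Psi(z)\big|\le\frac{\pi\varepsilon_N}{\operatorname{dist}(z,[0,\infty))}.$$

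Thus (b) contains the main theorem of [1].

**What is new.**

1. The whole spectral distribution is controlled at rate $N^{-1}\log N$ under four moments. The earlier bound [2] for this non-Gaussian channel is $N^{-1/2}$, in expectation, at a fixed point off the spectrum, under six moments. Even in the uncorrelated centered case, we improve both the rate and the tail assumption of [6].
2. Theorem 1 and Theorem 2(a,b) need no norm, trace, tightness, commutativity or regularity assumption. The deterministic equivalent may have atoms, hard edges or cusps.
3. Part (c) removes all the additional hypotheses of [1, Theorem 4]. With four moments, it gives an error $O(N^{-1}\log^2N)$, uniformly over polynomially bounded signal-to-noise ratios. At fixed signal-to-noise ratio, the Gaussian result of [2] and the result of [5] remain sharper in their special cases.

The logarithm in Theorem 1 is necessary. Taking $K=1$, $A=0$, $U_1=V_1=I$ and complex Gaussian entries gives the GUE. There, $\sup_E|\mathcal N-\bar{\mathcal N}|/\log d\to1/\pi$ in probability [13]. See [14] for the Laguerre ensemble. I do not claim that the dependence on $K$ or $\kappa$ is optimal.

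**Method.** The deterministic equivalent describes the model in which the entries are free circular variables. We replace a random half of the free columns by the true columns. The remaining half regularizes the resolvent, and the counting function changes by only $O(K^2\kappa)$. This estimate is uniform in $A$, so we can absorb the revealed columns into $A$ and repeat $O(\log n)$ times. The compensated resolvent process used in each round is a discrete version of the stochastic characteristics of [15, 16].

In Sections 3–6, $C$ and $c$ denote positive absolute constants. Note that $\kappa\ge1$.

## 3. Deterministic preliminaries

If $W$ is accretive and $G=W^{-1}$, then

$$\Re G=G(\Re W)G^*=G^*(\Re W)G,\qquad |v^*Gv|\le v^*(\Re W)^{-1}v. \tag{5}$$

In particular, $b\,vv^*\le\Re W$ implies $|v^*Gv|\le1/b$ for $b>0$.

Let $\ell(W)=\operatorname{Tr}\log W$, with the principal logarithm. This is a holomorphic branch of $\log\det$ on the convex set of accretive matrices. If $Z$ and $Z-\Delta$ are accretive, and $\mu_j$ are the eigenvalues of $Z^{-1}\Delta$, then

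$$\ell(Z-\Delta)-\ell(Z)=\sum_j\log(1-\mu_j). \tag{6}$$

The logarithms on the right are principal, because $1-t\mu_j\ne0$ for $0\le t\le1$.

**The free model.** In $\mathcal H-A$, replace the entries of the $X_k$ by $*$-free circular elements of variance one, in a von Neumann algebra with tracial state $\tau$. Call the result $\mathbf s$. It is a matrix-valued semicircular element with covariance $\mathcal S$. We use two standard facts [12, 17].

- For accretive $Q$, $M_{\mathcal S}(Q)=(\mathrm{id}\otimes\tau)(Q\otimes1+i\mathbf s)^{-1}$. Hence $\bar{\mathcal N}$ is the spectral distribution function of $A\otimes 1+\mathbf s$ under $\operatorname{Tr}\otimes\tau$.
- A finite circular family is the limit in $*$-moments of deterministic $h\times h$ matrices of uniformly bounded norm. A typical realization of independent Ginibre matrices will do.

Let $\mathbf s_h$ be the $dh\times dh$ Hermitian matrix obtained by substituting these matrices for the circular elements. The inverse of $Q\otimes I+i\mathbf s_h$ can be approximated by polynomials, uniformly in $h$. Its normalized partial trace therefore converges to $M_{\mathcal S}(Q)$.

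Define

$$\Phi_{\mathcal S}(Q)=\ell(M^{-1})-\tfrac12\langle M,\mathcal SM\rangle,\qquad M=M_{\mathcal S}(Q).$$

The map $\mathcal S$ is symmetric for our pairing, so (4) gives $d\Phi_{\mathcal S}=\langle M,dQ\rangle$. Also $\Phi_{\mathcal S}(Q+t)-\ell(Q+t)\to0$ as $t\to\infty$. Therefore

$$\Phi_{\mathcal S}(Q)=\ell(Q)+\int_0^\infty\operatorname{Tr}\big[(Q+t)^{-1}-M_{\mathcal S}(Q+t)\big]\,dt.$$

The same formula holds for $h^{-1}\ell(Q\otimes I+i\mathbf s_h)$, with the normalized partial trace of the inverse in place of $M_{\mathcal S}$. The integrands are $O((1+t)^{-2})$ uniformly in $h$. Thus

$$\Phi_{\mathcal S}(Q)=\lim_{h\to\infty}h^{-1}\ell(Q\otimes I+i\mathbf s_h). \tag{7}$$

In particular, for $\eta>0$,

$$\Im\Phi_{\mathcal S}\big(\eta+i(A-E)\big)=\int\arctan\frac{\lambda-E}{\eta}\,d\bar{\mathcal N}(\lambda). \tag{8}$$

**Lemma 3.** *Let $Q$ and $Q'$ be accretive.*

*(a) $|\Im(\Phi_{\mathcal S}(Q)-\Phi_{\mathcal S}(Q'))|\le\pi\operatorname{rank}(Q-Q')$.*

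*(b) $|\Im(\Phi_{\mathcal S}(Q)-\ell(Q))|\le2\pi n$.*

*(c) If $\pm\Im\Delta\le\Re\Delta$ and $G=M_{\mathcal S}(Q+\Delta)$, then*

$$\big|\Im\big(\Phi_{\mathcal S}(Q)-\Phi_{\mathcal S}(Q+\Delta)+\langle\Delta,G\rangle\big)\big|\le30\,\langle\Re\Delta,\Re G\rangle.$$

*Proof.* By (6), a perturbation of rank $r$ between accretive matrices changes $\Im\ell$ by at most $\pi r$. Together with (7), this gives (a). It also gives (b), since $\operatorname{rank}\mathbf s_h\le2nh$.

For (c), consider (6) with $\pm\Im\Delta\le\Delta_1:=\Re\Delta$. Treating $|\mu|\le1/2$ and $|\mu|>1/2$ separately gives

$$|\Im(\log(1-\mu)+\mu)|\le15|\mu|^2.$$

We can write $\Delta=\Delta_1^{1/2}\Gamma\Delta_1^{1/2}$ with $\|\Gamma\|\le\sqrt2$. Schur's eigenvalue inequality, the bound $\Delta_1\le\Re Z$, and (5) yield

$$\sum_j|\mu_j|^2\le2\|\Delta_1^{1/2}Z^{-1}\Delta_1^{1/2}\|_F^2\le2\langle\Delta_1,\Re (Z^{-1})\rangle.$$

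Moreover $\sum_j\mu_j=\langle\Delta,Z^{-1}\rangle$. Apply these facts with $Z=(Q+\Delta)\otimes I+i\mathbf s_h$ and $\Delta\otimes I$, divide by $h$, and let $h\to\infty$. ∎

Part (c) takes the place of a stability analysis of the Dyson equation.

## 4. Revealing one column

Given $\delta\in[0,1]$, call a complex random variable $Y$ **$\delta$-small** if

$$|Y|\le C,\qquad |\mathbb EY|+\mathbb E|Y|^2\le C\kappa\delta.$$

The following variables are $\delta$-small, after a change of the absolute constant:

- a deterministic number of size $O(\delta)$;
- a linear combination of $\delta$-small variables with deterministic coefficients whose moduli sum to at most $C$;
- a product of two $\delta$-small variables;
- $\log(1+Y)$ and $(1+Y)^{-1}-1$, if $Y$ is $\delta$-small and $|Y|\le1/2$.

For accretive $W$, put $\|P\|_W=\|(\Re W)^{-1/2}P(\Re W)^{-1/2}\|$.

**Lemma 4.** *Let $W$ be accretive, $G=W^{-1}$, $R=UU^*$ and $v\in\mathbb C^d$. Put $p=\langle R,G\rangle$ and $q=v^*Gv$. Suppose that $a,b>0$ satisfy*

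$$aR\le\Re W,\qquad b\,vv^*\le\Re W,\qquad ab\ge2,\qquad\Re p\le b.$$

*Put $\delta=\Re q/a$. Let $u=Ux$, where $x$ has independent centered entries of variance one and fourth moment at most $\kappa$.*

*Then there is an event $\mathcal G$, determined by $x$, such that*

$$W'=W-qR+\mathbf 1_{\mathcal G}\big(i(uv^*+vu^*)-p\,vv^*\big)$$

*is invertible and the following variables are $\delta$-small:*

1. *the indicator $\mathbf 1_{\mathcal G^c}$;*
2. *$\langle P,W'^{-1}-G\rangle$, for each deterministic $P$ with $\|P\|_W\le1$;*
3. *a variable $\zeta$ that equals $\ell(W')-\ell(W)+pq$ whenever $W'$ is accretive.*

*Proof.* The case $v=0$ is trivial, so assume $v\neq0$.

**Normalization.** Apply the congruence by $(\Re W)^{-1/2}$, and then replace $(U,v)$ by $(U/\sqrt b,\sqrt b\,v)$. These operations preserve $\delta$, $pq$, differences of $\ell$ and the pairings in item 2. We may therefore assume $\Re W=I$ and $b=1$.

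Now $G^*G=GG^*=\Re G$, $\|G\|\le1$, $\|v\|\le1$ and $\|P\|\le1$. With $g=\|Gv\|$ and $\rho=1/a$, we have

$$\|R\|\le\rho\le\tfrac12,\qquad |q|\le g\le1,\qquad \delta=\rho g^2,\qquad\|GU\|_F^2=\Re p\le1.$$

**The deterministic part of the update.** Put

$$\tilde W=W-qR,\quad \tilde G=\tilde W^{-1},\quad \tilde q=v^*\tilde Gv,\quad \Pi=\tilde GP\tilde G,\quad \phi=\tilde q\langle R,\Pi\rangle.$$

Then $\Re\tilde W\ge I/2$ and $\tilde G=(I-qGR)^{-1}G=G(I-qRG)^{-1}$. Hence $\|\tilde Gy\|,\|\tilde G^*y\|\le2\|Gy\|$ for every vector $y$. It follows that $|\tilde q|\le2g$, $|v^*\Pi v|\le4g$ and $|\langle R,\Pi\rangle|\le4$. It also follows that

$$\|U^*Bv\|^2+\|U^*B^*v\|^2+g^2\|U^*BU\|_F^2\le C\delta\qquad(B=G,\tilde G,\Pi). \tag{9}$$

The identity $\tilde G-G=q\tilde GRG$ gives $|\tilde q-q|\le2\delta$ and

$$\langle P,\tilde G-G\rangle=q\langle R,\Pi\rangle-q^2\operatorname{Tr}(U^*\tilde GRGP\tilde GU)=\phi+O(\delta). \tag{10}$$

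The eigenvalues of $qU^*GU$ have modulus at most $1/2$ and sum $pq$. By (9), the sum of their squared moduli is at most $C\delta$. Thus (6) gives

$$\ell(\tilde W)-\ell(W)+pq=O(\delta). \tag{11}$$

**The good event.** Let $w=u^*\tilde Gu-p$ and

$$\begin{aligned}
y_1&=u^*\tilde Gv,&y_2&=v^*\tilde Gu,&y_3&=gw,\\
y_4&=u^*\Pi v,&y_5&=v^*\Pi u,&y_6&=\tilde q\,u^*\Pi u-\phi.
\end{aligned}$$

All of these are centered except $y_3$. By (9),

$$\mathbb Ey_3=gq\operatorname{Tr}\big[(U^*\tilde GU)(U^*GU)\big]=O(\delta).$$

Expanding the square shows that $\mathbb E|x^*Bx-\operatorname{Tr}B|^2\le2\kappa\|B\|_F^2$ for any deterministic $B$. Hence (9) gives $\mathbb E|y_l|^2\le C\kappa\delta$ for all six variables.

Define

$$\mathcal G=\{|y_1|+|y_2|+|y_3|\le1/10\}.$$

This event does not depend on $P$. Chebyshev's inequality gives $\mathbb P(\mathcal G^c)\le C\kappa\delta$, which proves item 1.

On $\mathcal G$, identity (5) gives

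$$\|\tilde Gu\|^2,\ \|\tilde G^*u\|^2\le2\Re(p+w)\le C/g.$$

So $y_4,y_5,y_6$ are also bounded by $C$ on $\mathcal G$. By Cauchy–Schwarz, $\mathbb E|\mathbf 1_{\mathcal G^c}y_l|\le C\kappa\delta$. Therefore every $\mathbf 1_{\mathcal G}y_l$ is $\delta$-small.

**The random part of the update.** On $\mathcal G$,

$$W'=\tilde W+[u\ v]\,J\,[u\ v]^*,\qquad J=\begin{pmatrix}0&i\\i&-p\end{pmatrix},\qquad\det J=1,$$

and

$$J^{-1}+[u\ v]^*\tilde G[u\ v]=\begin{pmatrix}w&y_1-i\\y_2-i&\tilde q\end{pmatrix}.$$

Consequently

$$\theta:=\det W'/\det\tilde W=w\tilde q+(1+iy_1)(1+iy_2).$$

On $\mathcal G$ we have $|\theta-1|\le1/2$, so $W'$ is invertible. The variable $\mathbf 1_{\mathcal G}(\theta-1)$ is $\delta$-small. The Woodbury formula gives, on $\mathcal G$,

$$\langle P,W'^{-1}-\tilde G\rangle=-\theta^{-1}(\phi+Y),\qquad Y=y_6+(i-y_1)y_5+(i-y_2)y_4+w\,v^*\Pi v.$$

Here $\mathbf 1_{\mathcal G}Y$ is $\delta$-small. On $\mathcal G^c$ we have $W'=\tilde W$. Adding (10), we obtain

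$$\langle P,W'^{-1}-G\rangle=O(\delta)+\phi\mathbf 1_{\mathcal G^c}+\phi\mathbf 1_{\mathcal G}(1-\theta^{-1})-\mathbf 1_{\mathcal G}\theta^{-1}Y.$$

Each term is $\delta$-small. This proves item 2.

Finally, put $\zeta=\ell(\tilde W)-\ell(W)+pq+\mathbf 1_{\mathcal G}\log\theta$. By (11), it is $\delta$-small. It remains to check the branch of the logarithm on $\mathcal G$ when $W'$ is accretive. The path

$$W(t)=\tilde W+it(uv^*+vu^*)-t^2p\,vv^*,\qquad0\le t\le1,$$

has real part $(1-t^2)\Re\tilde W+t^2\Re W'>0$. Along it,

$$\det W(t)/\det\tilde W=t^2w\tilde q+(1+ity_1)(1+ity_2)$$

stays within $1/2$ of $1$. Hence $\ell(W')-\ell(\tilde W)=\log\theta$, which proves item 3. ∎

We will add up such increments as follows. Let $(Y_j)$ be a finite adapted sequence. Suppose that $Y_j$ is $\delta_j$-small conditionally on the past, where $\delta_j$ is predictable and $\sum_j\delta_j\le4K$. Then

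$$\mathbb P\Big(\max_j\Big|\sum_{l\le j}Y_l\Big|>t\Big)\le4e^{CK\kappa-t/2}. \tag{12}$$

Indeed, let $(y_j)$ be any of the four sequences $(\pm\Re Y_j)$, $(\pm\Im Y_j)$. Boundedness gives $e^{y_j}\le1+y_j+Cy_j^2$. So $\exp\sum_{l\le j}(y_l-C\kappa\delta_l)$ is a supermartingale, and the maximal inequality proves (12).

## 5. Revealing half of the columns

Index all $n$ columns by $j$. Column $j$ belongs to a block $k(j)$. Let $x_j$ and $v_j$ be the corresponding columns of $X_{k(j)}$ and $V_{k(j)}$, and put $u_j=U_{k(j)}x_j$. Then

$$\mathcal H=A+\sum_j(u_jv_j^*+v_ju_j^*),\qquad T_k=\sum_{j:\,k(j)=k}v_jv_j^*.$$

Select each column with probability $1/2$, independently of everything else. Let $T_k'$ be the part of the sum $T_k$ that comes from unselected columns. Define $\mathcal S^+$ like $\mathcal S$, with $T_k'$ in place of $T_k$. Put

$$Q^+=Q+i\sum_{j\text{ selected}}(u_jv_j^*+v_ju_j^*).$$

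**Proposition 5.** *For every deterministic accretive $Q$, the variable*

$$Z=\big|\Im\big(\Phi_{\mathcal S^+}(Q^+)-\Phi_{\mathcal S}(Q)\big)\big|$$

*satisfies $\mathbb Ee^{cZ/K}\le e^{CK\kappa}$.*

*Proof.* By integration of the tail, it suffices to prove

$$\mathbb P(Z>CKL)\le e^{-L/16}\qquad\text{for all }L\ge C_1K\kappa, \tag{13}$$

where $C_1\ge8$ is a large absolute constant. Fix such an $L$.

**Step 1: a regularized starting point.** Choose $\epsilon>0$ with $\epsilon\sum_k(R_k+T_k)\le\Re Q$. For complex numbers $a_k,b_k$ with nonnegative real parts, set

$$W_0=Q+\sum_k(a_kR_k+b_kT_k),\qquad G_0=W_0^{-1},$$

$$\hat a_k=\epsilon+\Re a_k,\qquad\hat b_k=\epsilon+\Re b_k,\qquad\alpha_k=L/\hat b_k,\qquad\beta_k=L/\hat a_k.$$

We choose $a_k,b_k$ so that

$$a_k=\langle T_k,G_0\rangle+\alpha_k,\qquad b_k=\langle R_k,G_0\rangle+\beta_k. \tag{14}$$

The right sides are continuous functions of $(a,b)$ with nonnegative real parts. They are bounded, since $\|G_0\|\le\|(\Re Q)^{-1}\|$. Brouwer's theorem therefore provides a solution.

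Put $\Delta_0=\sum_k(\alpha_kR_k+\beta_kT_k)$. From (14),

$$\Re a_k\ge\alpha_k,\qquad\hat a_k\hat b_k\ge L,\qquad\Re\langle\Delta_0,G_0\rangle\le2KL. \tag{15}$$

**Step 2: the unselected columns carry enough weight.** We have $\Re W_0\ge\hat b_kT_k$. By (5), the numbers $\xi_j=\hat b_{k(j)}\Re(v_j^*G_0v_j)$ lie in $[0,1]$. Thus

$$\mathbb E\exp\big(-\hat b_k\Re\langle T_k',G_0\rangle\big)=\prod_{j:\,k(j)=k}\frac{1+e^{-\xi_j}}2\le\exp\big(-\tfrac14\hat b_k\Re\langle T_k,G_0\rangle\big).$$

By Markov's inequality, outside an event of probability $Ke^{-L/4}$,

$$\Re\langle T_k',G_0\rangle\ge\tfrac14\Re\langle T_k,G_0\rangle-\tfrac14\alpha_k=\tfrac14\Re a_k-\tfrac12\alpha_k\qquad\text{for all }k. \tag{16}$$

Condition on a selection satisfying (16), and number the selected columns $1,\dots,m$. Put

$$T''_{k,j}=\sum_{j<l\le m,\ k(l)=k}v_lv_l^*,\qquad T_{k,j}=T_k'+T''_{k,j}.$$

Define $\mathcal S_j$ using $T_{k,j}$ in place of $T_k$. Then $\mathcal S_0=\mathcal S$ and $\mathcal S_m=\mathcal S^+$.

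**Step 3: the process.** At update $j$, write $k=k(j)$ and

$$p_j=\langle R_k,G_{j-1}\rangle,\qquad q_j=v_j^*G_{j-1}v_j.$$

Apply Lemma 4 to $W_{j-1},U_k,v_j,x_j$, with $a=\hat a_k/4$ and $b=\hat b_k$. Its hypotheses are checked in Step 4. Call the resulting matrix $W_j$ and the event $\mathcal G_j$. Set $G_j=W_j^{-1}$ and $D_j=G_j-G_{j-1}$. Starting from $Q_0=Q$, put

$$Q_j=Q_{j-1}+\begin{cases}i(u_jv_j^*+v_ju_j^*)&\text{on }\mathcal G_j,\\ p_jv_jv_j^*&\text{on }\mathcal G_j^c.\end{cases}$$

In both cases, with $a_{k,j}=a_k-\sum_{l\le j,\,k(l)=k}q_l$,

$$W_j=Q_j+\sum_k(a_{k,j}R_k+b_kT_{k,j})+\sum_{l\le j}(b_{k(l)}-p_l)v_lv_l^*. \tag{17}$$

We monitor the $3K$ sums

$$\sum_{l\le j}\langle\hat a_kR_k,D_l\rangle,\qquad\sum_{l\le j}\langle\hat b_kT_k',D_l\rangle,\qquad\sum_{l\le j}\langle\hat b_kT''_{k,l},D_l\rangle. \tag{18}$$

Call time $j$ *safe* if all of them have modulus at most $L/4$ at all times up to $j$. Time $0$ is safe. Update $j$ is performed only if time $j-1$ is safe.

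**Step 4: the process is well defined.** At a safe time $j$, (14) and the first sum in (18) give

$$|b_k-\langle R_k,G_j\rangle-\beta_k|\le\beta_k/4. \tag{19}$$

Also,

$$\langle T''_{k,l},G_l\rangle-\langle T''_{k,l-1},G_{l-1}\rangle=\langle T''_{k,l},D_l\rangle-\mathbf 1_{k(l)=k}\,q_l.$$

Summing over $l$ and using (14), we find

$$a_{k,j}=\alpha_k+\langle T_k',G_0\rangle+\langle T''_{k,j},G_j\rangle-\sum_{l\le j}\langle T''_{k,l},D_l\rangle. \tag{20}$$

We prove two assertions by induction. Both hold at time $0$.

- **(I)** After each performed update $j$, all $\Re a_{k,j}$ are nonnegative and $W_j$ is accretive.
- **(II)** If $j$ is safe, then $\Re a_{k,j}\ge\frac14\Re a_k$ for all $k$, and $\Re W_j\ge\sum_k\big(\frac14\hat a_kR_k+\hat b_kT_{k,j}\big)$.

Suppose that $j-1$ is safe, and let $k=k(j)$. Assertion (II) gives the two matrix inequalities required in Lemma 4. The other two hypotheses follow from (15) and (19). So update $j$ is defined.

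By (5) and (15),

$$|q_j|\le1/\hat b_k=\alpha_k/L\le\tfrac14\Re a_k.$$

Hence $\Re a_{k,j}\ge0$, and the coefficients of the other blocks are unchanged. By (19), the coefficients in the last sum of (17) have positive real parts. Moreover $\Re Q_j\ge\Re Q$, since every $\Re p_l\ge0$. This proves (I).

Now suppose that $j$ is also safe. By (I), $\Re\langle T''_{k,j},G_j\rangle\ge0$ for every $k$. So (20) and (16) give

$$\Re a_{k,j}\ge\tfrac34\alpha_k+\Re\langle T_k',G_0\rangle\ge\tfrac14\Re a_k.$$

Together with (17) and the choice of $\epsilon$, this proves (II).

The parameter of Lemma 4 at update $j$ is $\delta_j=4\Re q_j/\hat a_{k(j)}$. By (I), the numbers $\Re q_j$ in block $k$ sum to at most $\Re a_k$. Summing over the performed updates, we obtain

$$\sum_j\delta_j\le4K. \tag{21}$$

**Step 5: the defect in the Dyson equation.** Put $\Delta_j=W_j-Q_j-\mathcal S_jG_j$. For $j=0$ this agrees with Step 1. By (17),

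$$\Delta_j=\sum_k\big(a_{k,j}-\langle T_{k,j},G_j\rangle\big)R_k+\sum_k\big(b_k-\langle R_k,G_j\rangle\big)T_{k,j}+\sum_{l\le j}(b_{k(l)}-p_l)v_lv_l^*.$$

Let $j$ be safe. By (20) and (18), the coefficient of $R_k$ is within $\alpha_k/2$ of $\alpha_k$. By (19), the other coefficients belonging to block $k$ are within $\beta_k/4$ of $\beta_k$. Therefore

$$\tfrac12\Delta_0\le\Re\Delta_j\le\tfrac32\Delta_0,\qquad\pm\Im\Delta_j\le\Re\Delta_j\le\Re W_j. \tag{22}$$

The last inequality holds because $Q_j+\mathcal S_jG_j$ is accretive. In particular, $\|\Delta_0\|_{W_j}\le2$ and $\|\Delta_j\|_{W_j}\le2$.

Define

$$\Theta_j=\ell(W_j)-\tfrac12\langle G_j,\mathcal S_jG_j\rangle-\langle\Delta_j,G_j\rangle.$$

At a safe time, uniqueness in (4) gives $G_j=M_{\mathcal S_j}(Q_j+\Delta_j)$. Thus $\Theta_j=\Phi_{\mathcal S_j}(Q_j+\Delta_j)-\langle\Delta_j,G_j\rangle$. Lemma 3(c) and (22) yield

$$|\Im(\Theta_j-\Phi_{\mathcal S_j}(Q_j))|\le45\,\Re\langle\Delta_0,G_j\rangle. \tag{23}$$

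**Step 6: the increments are small.** Update $j$ changes $W-Q$ by

$$-q_jR_{k(j)}-p_jv_jv_j^*=(\mathcal S_j-\mathcal S_{j-1})G_{j-1}.$$

Consequently

$$\Delta_j=\Delta_{j-1}-\mathcal S_jD_j,\qquad\tfrac12\langle G_{j-1},(\mathcal S_{j-1}-\mathcal S_j)G_{j-1}\rangle=p_jq_j.$$

When we substitute these into $\Theta_j-\Theta_{j-1}$, the terms $\langle G_{j-1},\mathcal S_jD_j\rangle$ cancel. We are left with

$$\Theta_j-\Theta_{j-1}=\big[\ell(W_j)-\ell(W_{j-1})+p_jq_j\big]-\langle\Delta_{j-1},D_j\rangle+\sum_k\frac{\langle\hat a_kR_k,D_j\rangle\langle\hat b_kT_{k,j},D_j\rangle}{\hat a_k\hat b_k}.$$

Every matrix paired with $D_j$ here or in (18) is predictable, and so is $\Delta_0$. By (II) and (22), each has $\|\cdot\|_{W_{j-1}}$-norm at most $4$. By (15), $\sum_k(\hat a_k\hat b_k)^{-1}\le K/L\le1$.

Lemma 4 now shows that the following variables are conditionally $\delta_j$-small:

- the increments of the $3K$ sums (18);
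- $\Theta_j-\Theta_{j-1}$;
- $\langle\Delta_0,D_j\rangle$;
- $\mathbf 1_{\mathcal G_j^c}$.

For updates that are not performed, set these variables and $\delta_j$ equal to zero. By (12) and (21), all $3K+3$ sequences of partial sums stay bounded in modulus by $L/4$, except with probability at most

$$4(3K+3)e^{CK\kappa-L/8}.$$

When they do, time $m$ is safe and

$$|\Theta_m-\Theta_0|\le L/4,\qquad\Re\langle\Delta_0,G_m\rangle\le3KL,\qquad\operatorname{rank}(Q_m-Q^+)\le L/2.$$

The rank bound holds because each occurrence of $\mathcal G_j^c$ contributes a matrix of rank at most two.

Apply (23) at times $0$ and $m$, and then Lemma 3(a). This gives $Z\le CKL$. Including the exceptional event of Step 2, the failure probability is at most $e^{-L/16}$ if $C_1$ is large. This proves (13). ∎

## 6. Proof of Theorem 1

Fix $E\in\mathbb R$ and $\eta>0$. Start from $Q^{(0)}=\eta+i(A-E)$ and $\mathcal S^{(0)}=\mathcal S$. Perform

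$$r=\lceil\log_2(2+n/\kappa)\rceil$$

rounds of the operation $(Q,\mathcal S)\mapsto(Q^+,\mathcal S^+)$, each time selecting among the columns not yet selected.

Conditionally on the earlier rounds, the remaining columns are independent and have their original laws. Proposition 5 therefore applies in every round. The successive absolute changes $Z_1,\dots,Z_r$ of $\Im\Phi$ satisfy

$$\mathbb E\exp\big(c(Z_1+\dots+Z_r)/K\big)\le e^{CK\kappa r}.$$

The number $n'$ of columns left is binomial with mean $n2^{-r}\le\kappa$. Hence $\mathbb Ee^{n'}\le e^{2\kappa}$. Lemma 3(b) and the rank bound for $\Im\ell$ give

$$\big|\Im\Phi_{\mathcal S^{(r)}}(Q^{(r)})-\Im\ell\big(\eta+i(\mathcal H-E)\big)\big|\le4\pi n'.$$

Put $\Omega=K\kappa\log(2+n/\kappa)$. By (8) and Cauchy–Schwarz, after decreasing $c$,

$$\mathbb E\exp\left(\frac cK\left|\int\arctan\frac{\lambda-E}{\eta}\,d(\mathcal N-\bar{\mathcal N})(\lambda)\right|\right)\le e^{C\Omega}.$$

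Write $f=\mathcal N-\bar{\mathcal N}$. As $\eta\downarrow0$, the integral tends to $-\frac\pi2(f(E)+f(E-))$. Apply Fatou's lemma to this limit, and again as the energy approaches a given point from either side. We obtain

$$\mathbb Ee^{c|f(E)|/K}\le e^{C\Omega},\qquad\mathbb Ee^{c|f(E-)|/K}\le e^{C\Omega}\qquad\text{for every }E.$$

Let $E_l=\inf\{E:\bar{\mathcal N}(E)\ge l\}$ for $1\le l\le d$. These points are deterministic, and they are finite because $\mathbf s$ is bounded. By monotonicity of $\mathcal N$ and $\bar{\mathcal N}$,

$$\sup_E|f(E)|\le1+\max_l\max\{|f(E_l)|,|f(E_l-)|\}.$$

Markov's inequality and a union bound over these $2d$ values finish the proof. ∎

## 7. Proof of Theorem 2

### Part (a)

Put $Y=[H_1\cdots H_K\ \ \mathsf S^{1/2}]$, so that $B_N=YY^*$. The matrix

$$\mathcal H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}$$

has the form (3) on $\mathbb C^N\oplus\mathbb C^n\oplus\mathbb C^N$. Here $U_k$ is $\mathsf R_k^{1/2}$, placed in the first summand. The matrix $V_k$ is $n_k^{-1/2}\mathsf T_k^{1/2}$, placed in the $k$th block of the second summand.

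The free model $A\otimes1+\mathbf s$ has the same off-diagonal form, with an operator $\mathbf y$ in place of $Y$. Define $\Psi(z)=(\mathrm{id}\otimes\tau)(\mathbf y\mathbf y^*-z)^{-1}$. Let $\tilde\Psi(z)$ be the leading $n\times n$ block of $(\mathrm{id}\otimes\tau)(\mathbf y^*\mathbf y-z)^{-1}$. Define $e_k,\tilde e_k,\Lambda,\tilde\Lambda$ from these as in (2). We check the middle line of (2).

For $z=-\sigma^2$ with $\sigma>0$, the first two diagonal blocks of $M=M_{\mathcal S}(\sigma+iA)$ are $\sigma\Psi$ and $\sigma\tilde\Psi$. Equation (4) reads

$$M^{-1}=\begin{pmatrix}\sigma(I+\sum_k\tilde e_k\mathsf R_k)&i\bar H&i\mathsf S^{1/2}\\ i\bar H^*&\sigma\tilde\Lambda&0\\ i\mathsf S^{1/2}&0&\sigma I\end{pmatrix}.$$

Eliminating the third block replaces the upper left block by $\Lambda/\sigma$. Inverting the remaining $2\times2$ block matrix gives (2). The identities extend analytically to all $z\notin[0,\infty)$.

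The functions $e_k,\tilde e_k$ are Stieltjes transforms of positive measures on $[0,\infty)$. So this is the solution of [1], and $\bar F_N$ is the spectral distribution function of $\mathbf y\mathbf y^*$. For $x\ge0$,

$$N(1-F_N(x))=d-\mathcal N(\sqrt x),\qquad N(1-\bar F_N(x))=d-\bar{\mathcal N}(\sqrt x).$$

Theorem 1 now gives (a).

The same linearization applies to any rectangular matrix that is a deterministic matrix plus a sum of independent Kronecker terms. This includes the distributed antenna model of [2].

### Part (b)

From now on, constants may depend on $K$ and on the implied constants in the hypotheses. Let

$$\omega_N=\max_k\mathbb E\min\{|x^{(k)}|^4,\,N|x^{(k)}|^2\},$$

where $x^{(k)}$ is an entry of $X_k$. Then $\omega_N\ge\omega_1>0$, and $\omega_N=o(N)$ by dominated convergence. A finite moment of order $s\in(2,4]$ gives $\omega_N=O(N^{2-s/2})$.

For each entry $x$, put

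$$y=x\mathbf 1_{|x|\le\sqrt N},\qquad\mu=\mathbb Ey,\qquad\gamma=1-\mathbb E|y-\mu|^2.$$

Then $0\le\gamma\le1$ and $\gamma\le2\,\mathbb E\big[|x|^2\mathbf 1_{|x|>\sqrt N}\big]\le2\omega_N/N$. Take an independent symmetric variable $\xi\in\{0,\pm1\}$ with $\mathbb P(\xi\ne0)=\gamma/N$, and set

$$\tilde x=y-\mu+\sqrt N\,\xi.$$

This variable has mean zero and variance exactly one. Moreover,

$$\mathbb E|\tilde x|^4\le C\omega_N,\qquad\mathbb P(\tilde x+\mu\ne x)\le3\omega_N/N^2.$$

By Chernoff's bound, with probability at least $1-N^{-2}$, at most $C(\omega_N+\log N)$ entries have $\tilde x+\mu\ne x$. Subtracting $\mu$ from all entries of $X_k$ is a perturbation of rank at most one. On this event, replacing every $x$ by $\tilde x$ therefore changes $\mathcal H$ by a matrix of rank at most $C(\omega_N+\log N)$. By interlacing, $\mathcal N$ changes by at most this rank. The deterministic equivalent does not change.

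Apply (a) to the new entries, with $\kappa=C\omega_N$ and $t=2\log N$. With probability at least $1-2N^{-2}$,

$$\varepsilon_N\le C\left(\frac{\omega_N}N\log\Big(2+\frac N{\omega_N}\Big)+\frac{\log N}N\right).$$

The Borel–Cantelli lemma proves (b).

### Part (c)

Integration by parts gives

$$|\mathcal E_N(\sigma)|\le\int_0^\infty\frac{|F_N(x)-\bar F_N(x)|}{\sigma^2+x}\,dx. \tag{24}$$

By Chebyshev's inequality and Borel–Cantelli, almost surely all entries have modulus at most $N^2$ for large $N$. The trace bounds then give $\|Y\|\le CN^{7/2}$. The triangle inequality gives $\|\mathbf y\|\le CN^{5/2}$. Both distributions are therefore eventually supported in $[0,N^8]$, and (24) gives the inequality stated in (c).

It remains to prove convergence under finite variance alone. Let $X_k'$ be $X_k$ with its entries of modulus greater than $N^{3/5}$ set to zero. The number of entries removed and the quantity $N^{-6/5}\|X_k'\|_F^2$ are both sums of independent $[0,1]$-valued variables, with mean $O(N^{4/5})$. By Chernoff's bound and Borel–Cantelli, almost surely for large $N$,

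$$\operatorname{rank}(X_k-X_k')\le CN^{4/5},\qquad\|X_k'\|_F^2\le CN^2.$$

Each of $\mathsf R_k^{1/2}$, $n_k^{-1/2}X_k'$, $\mathsf T_k^{1/2}$, $\bar H$ and $\mathsf S^{1/2}$ then has squared Frobenius norm $O(N)$. For $y\ge1$, each is a matrix of norm at most $y$ plus a matrix of rank at most $CN/y^2$. Hence $Y$ is a matrix of norm at most $Cy^3$ plus a matrix of rank at most $C(N/y^2+N^{4/5})$. It follows that

$$1-F_N(x)\le C(x^{-1/3}+N^{-1/5})\qquad(x>0).$$

On the deterministic side,

$$\int x\,d\bar F_N=\frac1N\Big(\operatorname{Tr}\mathsf S+\operatorname{Tr}\bar H\bar H^*+\sum_k\frac{\operatorname{Tr}\mathsf R_k\operatorname{Tr}\mathsf T_k}{n_k}\Big)=O(1),$$

so $1-\bar F_N(x)\le\min\{1,C/x\}\le Cx^{-1/3}$. Combining these bounds gives

$$|F_N(x)-\bar F_N(x)|\le\min\{\varepsilon_N,Cx^{-1/3}\}+CN^{-1/5}\mathbf 1_{x\le N^8}.$$

Insert this into (24). The contribution of the first term tends to zero by (b) and dominated convergence. That of the second is $CN^{-1/5}\log(1+N^8/\sigma^2)$, which also tends to zero. ∎
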